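# Power optimality with exact FDR control for composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical Bayes rules are the benchmark for power in large-scale testing. When the null hypothesis is composite, it has been unclear how much of that power is compatible with a finite-sample frequentist guarantee. We answer this question for independent observations and arbitrary dominated null and alternative families. We determine the largest asymptotic power that a procedure controlling the false discovery rate (FDR) can guarantee. We then construct a single procedure, LFB (for Least Favourable Budget), that controls the FDR for every number of tests and attains this power at every data distribution. Both bounds have nonasymptotic forms. As a consequence, the Bayes oracle is attainable, whatever the prior, for Gaussian means with any closed null set and for normal samples with unknown variances. For replicability analysis we give an explicit step-up procedure with exact control and oracle power. We also prove that this is impossible for methods that allow arbitrary non-null $p$-values.

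## 1. Introduction

Many large-scale studies test null hypotheses that do not specify the distribution of the data. Three situations are common:

- nuisance parameters: each gene has its own variance, which must be estimated from a few replicates (Smyth, 2004);
- partial conjunctions: a feature is of interest only if it has an effect in at least $r$ of $d$ studies (Benjamini and Heller, 2008). The case $r=d=2$ also covers the search for mediators (Dai et al., 2022);
- negligible effects: the null states that a parameter lies in an interval, or in some other closed set (Sun and McLain, 2012).

One can always compute $p$-values under the worst null distribution and apply the procedure of Benjamini and Hochberg (1995), denoted BH. This ignores what the other tests reveal about which null distributions actually occur. Empirical Bayes methods use that information to imitate the oracle of Sun and Cai (2007), see for instance Heller and Yekutieli (2014). Their guarantees are asymptotic.

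Genovese and Wasserman (2002) asked for the best procedure subject to FDR control. Heller and Rosset (2021) and Nie and Wu (2023) answered for a given two-group distribution, and the latter also gave an asymptotic data-driven rule. For a simple null, the test statistic can be learned with finite-sample control (Lei and Fithian, 2018; Marandon et al., 2024).

For composite nulls, the available results concern particular models. Chi (2008) treats finitely many null distributions, using constraints imposed by the empirical distribution. Bogomolov and Heller (2018), Wang et al. (2022) and Deng et al. (2023) filter or mirror $p$-values for replicability. Liu and Lin (2026) give a type I error estimator for that problem with minimax guarantees on its conservativeness, and ask how further restrictions on the distributions can be turned into power. Ignatiadis and Roquain (2026) obtain finite-sample control for normal samples with unknown variances, with oracle power in a sparse regime under the conjugate prior.

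To our knowledge, the general question has remained open. *What is the largest power compatible with FDR control at every sample size and every configuration, and can one procedure reach it without knowing the distribution of the data?*

In this paper we answer it, starting from an idea in $p$-value weighting. Ignatiadis et al. (2016) choose weights by maximizing the number of rejections. Durand (2017) showed that this maximizes power when the constraint on the weights fixes the expected number of false discoveries, and that it can fail otherwise. We call that expected number the *budget*. With a composite null, the budget of a rejection region is generally not identifiable. We replace it by its largest value over the models that fit the data, and maximize rejections against that value. The inequality "true discoveries $\ge$ rejections $-$ budget" then turns out to be sharp for all valid procedures.

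Several tools are borrowed. Worst-case bounds over compatible mixtures appear in Donoho (1988), Genovese and Wasserman (2004), Blanchard et al. (2010) and Ignatiadis and Wager (2022). Tests between convex sets, and selection from a countable list of densities, are due to Le Cam (1986) and Birgé (2006). The benefit of randomizing between tests was identified by Nie and Wu (2023).

Section 2 gives the setting and Section 3 defines budgets. Section 4 introduces LFB, and Section 5 states the main results. Section 6 treats replicability explicitly, and Section 7 discusses limitations. The three main theorems are proved in Section 8 and the remaining statements in the appendix.

Throughout, $Pf=\int f\,dP$, measures are identified with their densities, and $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$. We use two standard facts: $|Pf-Qf|\le h(P,Q)$ when $f$ takes values in an interval of length one, and $h(P^{\otimes n},Q^{\otimes n})\le\sqrt n\,h(P,Q)$.

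## 2. Setting

### 2.1 Model

We observe $X_1,\dots,X_m$ in a space $\mathcal X$. Let $H_i=0$ if the $i$-th null is true and $H_i=1$ otherwise. The law of $X_i$ belongs to a known family $\mathcal P_{H_i}$ and may vary with $i$.

**Assumption 2.1.** The $\sigma$-field of $\mathcal X$ is countably generated, and $\mathcal P_0\cup\mathcal P_1$ is dominated by a $\sigma$-finite measure $\mu$.

Write a law of $(X,H)$ as $\nu=(\nu_0,\nu_1)$, where $\nu_k=\mathbb P(X\in\cdot\,,H=k)$. Its marginal is $Q_\nu=\nu_0+\nu_1$. Let $\mathcal M$ be the closed convex hull, in $L^1(\mu)^2$, of the pairs $(P,0)$ with $P\in\mathcal P_0$ and $(0,P)$ with $P\in\mathcal P_1$. Put $\mathcal Q=\{Q_\nu:\nu\in\mathcal M\}$.

**Assumption 2.2.** The pairs $(X_i,H_i)$ are independent, with laws in $\mathcal M$.

Both assumptions are in force throughout. They cover every fixed configuration and every prior. Conversely, a procedure that controls the FDR for all fixed configurations does so under Assumption 2.2, by conditioning and continuity in total variation. The general theorems use only that $\mathcal M$ is nonempty, closed and convex.

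### 2.2 Leading examples

**Example 1.** $X\sim\mathcal N(\theta,\Sigma)$ in $\mathbb R^d$, with $\Sigma$ known and invertible. The null is $\theta\in\Theta_0$, for an arbitrary closed set $\Theta_0$.

**Example 2.** $X$ consists of the mean and variance of $K\ge2$ independent $\mathcal N(\theta,\sigma^2)$ variables, with $\sigma>0$ unknown. The null is $\theta\in\Theta_0$, for a closed set $\Theta_0\subset\mathbb R$.

**Example 3.** $X\in[0,1]^d$ is a vector of $p$-values with density $\prod_j f_j(x_j)$, where each $f_j$ is nonincreasing. The null is that fewer than $r$ of the $f_j$ differ from $1$.

### 2.3 Criterion

A procedure $\delta=(\delta_1,\dots,\delta_m)\in\{0,1\}^m$ may be randomized. It makes $R=\sum_i\delta_i$ rejections, of which $V=\sum_i\delta_i(1-H_i)$ are false. Set
$$\mathrm{FDP}=\frac V{R\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}],\qquad \mathrm{Pow}=\frac{\mathbb E[R-V]}m .$$
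A subscript $\nu$ means that the pairs are i.i.d. with law $\nu$. The level $\alpha\in(0,1)$ is fixed.

We treat two requirements. The first is $\mathrm{FDR}\le\alpha$. The second is
$$\mathbb E[V-\alpha R]\le\gamma m, \tag{M$_\gamma$}$$
for a small $\gamma\ge0$. With $\gamma=0$, this is the marginal FDR constraint of the empirical Bayes literature. It also holds with $\gamma=t+t'$ whenever $\mathbb P(\mathrm{FDP}>\alpha+t)\le t'$.

## 3. Budgets

### 3.1 The least favourable budget

For $Q\in\mathcal Q$, $\varepsilon\ge0$ and a bounded function $g\ge0$, define
$$\mathcal M(Q,\varepsilon)=\{\nu\in\mathcal M:h(Q_\nu,Q)\le\varepsilon\},\qquad \mathcal V_{Q,\varepsilon}(g)=\sup_{\nu\in\mathcal M(Q,\varepsilon)}\nu_0g .$$
No amount of data distinguishes between the laws in $\mathcal M(Q,0)$.

A *test* is a measurable map $\varphi:\mathcal X\to[0,1]$. Applied to all hypotheses, it rejects a fraction $Q\varphi$ of them on average, and $\mathcal V_{Q,0}(\varphi)$ is its least favourable budget. Its guaranteed power is exactly
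$$\inf_{\nu\in\mathcal M(Q,0)}\nu_1\varphi=Q\varphi-\mathcal V_{Q,0}(\varphi).$$

### 3.2 Choosing the test

A *lottery* for $Q$ is a finite, possibly empty, family $\Lambda=(\rho_k,\varphi_k)_k$ of weights and tests, with $\rho_k>0$, $\sum_k\rho_k\le1$ and $Q\varphi_k>0$. It applies $\varphi_k$ to all hypotheses with probability $\rho_k$, and rejects nothing with the remaining probability. It is *pure* if it is empty or has a single test of weight one. Put
$$\varphi_\Lambda=\sum_k\rho_k\varphi_k,\qquad g_{\Lambda,Q}=\sum_k\rho_k\frac{\varphi_k}{Q\varphi_k}.$$
When $Q_\nu=Q$, the limiting FDR of the lottery is $\nu_0g_{\Lambda,Q}$.

**Definition 3.1.** For $\beta\ge0$, the *power envelope* is
$$B(Q,\varepsilon,\beta)=\sup\big\{Q\varphi_\Lambda-\mathcal V_{Q,\varepsilon}(\varphi_\Lambda):\ \mathcal V_{Q,\varepsilon}(g_{\Lambda,Q})\le\beta\big\}.$$
The envelope $B^\circ$ is the same supremum over pure lotteries. We omit the argument $\varepsilon$ when it is $0$.

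Both envelopes lie in $[0,1]$ and are nondecreasing in $\beta$. Rescaling the weights gives
$$B(Q,\varepsilon,c\beta)\ge c\,B(Q,\varepsilon,\beta),\qquad 0\le c\le1. \tag{3.1}$$

When $\mathcal M=\{\nu\}$, we denote the envelopes by $O_\nu$ and $O^\circ_\nu$. Thus $O_\nu^\circ(\beta)=\sup\{\nu_1\varphi:\nu_0\varphi\le\beta Q_\nu\varphi\}$ is the power of the Sun–Cai oracle. Its least concave majorant $O_\nu$ is the power of the Nie–Wu oracle.

The following lemma is Durand's observation, stated for general tests.

**Lemma 3.1.** If $\nu_0(\mathcal X)>\beta$, then $O^\circ_\nu(\beta)=(1-\beta)\sup\{Q_\nu\varphi:\nu_0\varphi\le\beta Q_\nu\varphi\}$.

*Proof.* Every feasible test has $\nu_1\varphi\ge(1-\beta)Q_\nu\varphi$. The constant test $1$ is infeasible, so we can move any feasible $\varphi$ towards $1$ until its constraint is an equality. This does not decrease $\nu_1\varphi$, and at that point $\nu_1\varphi=(1-\beta)Q_\nu\varphi$. ∎

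### 3.3 Criticality

Let $\alpha^*(Q)=\inf\{\mathcal V_{Q,0}(\varphi)/Q\varphi:Q\varphi>0\}$. Below this level, $B^\circ(Q,\cdot)$ vanishes. It may jump at $\alpha^*(Q)$, so asymptotic statements on $B^\circ$ exclude this single value. Statements on $B$ need no exclusion.

## 4. New procedure: LFB

The marginal $Q$ is unknown, so we work with a list of guesses. The following lemma checks a budget computed at a guess, even if the guess is wrong.

**Lemma 4.1.** Let $Q'\in\mathcal Q$, $\varepsilon>0$, and let $g\ge0$ be bounded. There is a function $T>0$ with the following property. Let $\bar\nu$ be the average of the laws of the $(X_i,H_i)$, and say that *the check of $g$ succeeds* if $\prod_iT(X_i)\ge1$.

(i) If $\bar\nu_0g>\mathcal V_{Q',2\varepsilon}(g)$, the check succeeds with probability at most $e^{-m\varepsilon^2/4}$.

(ii) If $h(Q_{\bar\nu},Q')\le\varepsilon$, the check fails with probability at most $e^{-m\varepsilon^2/4}$.

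Fix a sequence $(Q_j)_{j\ge1}$ dense in $\mathcal Q$, which exists by Assumption 2.1. A *candidate* is a pair $c=(j,\varepsilon)$ such that
$$\varepsilon\in\{1/m,2/m,\dots,1\},\qquad m\varepsilon^2\ge8\log(3mj),\qquad4\sqrt\varepsilon\le\alpha .$$
There are finitely many candidates. For each one, write $\mathcal V_c=\mathcal V_{Q_j,2\varepsilon}$ and consider the lotteries for $Q_j$ satisfying
$$q_k:=Q_j\varphi_k\ge\sqrt\varepsilon\ \text{ for all }k,\qquad\mathcal V_c(g_{\Lambda,Q_j})\le\alpha-4\sqrt\varepsilon . \tag{4.1}$$
Among them, choose $\Lambda_c=(\rho_k,\varphi_k)_k$ maximizing $Q_j\varphi_\Lambda-\mathcal V_c(\varphi_\Lambda)$ to within $\varepsilon$. Write $\varphi_c$ and $g_c$ for its two associated functions. None of these choices uses the data.

Let $U_1,\dots,U_m$ be independent uniform variables, independent of the data, and set $R_{c,k}=\sum_i\mathbf 1\{U_i\le\varphi_k(X_i)\}$. The candidate is *admissible* if the checks of $g_c$ and $\varphi_c$ at $(Q_j,\varepsilon)$ succeed and
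$$W_c:=\sum_k\rho_k\Big|1-\frac{R_{c,k}}{mq_k}\Big|\le2\sqrt\varepsilon .$$

**Definition 4.1.** LFB selects an admissible candidate that maximizes rejections minus budget,
$$S_c=\sum_k\rho_k\frac{R_{c,k}}m-\mathcal V_c(\varphi_c)-\varepsilon .$$
It then draws $k$ with probability $\rho_k$ and rejects $\{i:U_i\le\varphi_k(X_i)\}$. It rejects nothing if no candidate is admissible or no index is drawn. The variant $\mathrm{LFB}^\circ$ uses only pure lotteries in (4.1).

Let $\varepsilon_m(Q)$ be the smallest $\varepsilon$ such that some candidate $(j,\varepsilon)$ has $h(Q,Q_j)\le\varepsilon$, and $+\infty$ if there is none. By density, $\varepsilon_m(Q)\to0$ for every $Q\in\mathcal Q$.

## 5. Results

### 5.1 Main results

The first theorem gives validity and the second gives power. The third shows that no valid procedure can do better, even one designed for a known marginal.

**Theorem 5.1.** For every $m$,
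$$\mathrm{FDR}(\mathrm{LFB})\le\alpha,\qquad\mathrm{FDR}(\mathrm{LFB}^\circ)\le\alpha,\qquad\mathbb P\big(\mathrm{FDP}(\mathrm{LFB}^\circ)>\alpha\big)\le1/m .$$

**Theorem 5.2.** Let $Q$ be the average of the laws of the $X_i$, and let $\varepsilon=\varepsilon_m(Q)$. If $5\sqrt\varepsilon\le\alpha$, then
$$\mathrm{Pow}(\mathrm{LFB})\ge B(Q,3\varepsilon,\alpha-5\sqrt\varepsilon)-5\sqrt\varepsilon .$$
The same bound holds for $\mathrm{LFB}^\circ$ with $B^\circ$.

**Theorem 5.3.** Let $Q\in\mathcal Q$, $\varepsilon\ge0$, and let $\delta$ be any procedure for $n$ hypotheses.

(i) If $\mathrm{FDR}_\nu(\delta)\le\alpha$ for all $\nu\in\mathcal M(Q,\varepsilon)$, then, with $\zeta=2\sqrt n\,\varepsilon+2n^{-1/6}$,
$$\inf_{\nu\in\mathcal M(Q,\varepsilon)}\mathrm{Pow}_\nu(\delta)\le B(Q,\varepsilon,\alpha+\zeta)+\zeta .$$

(ii) If $\mathbb E_\nu[V-\alpha R]\le\gamma n$ for all $\nu\in\mathcal M(Q,\varepsilon)$, then, with $\zeta=(\gamma+2\sqrt n\,\varepsilon)^{1/2}$,
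$$\inf_{\nu\in\mathcal M(Q,\varepsilon)}\mathrm{Pow}_\nu(\delta)\le B^\circ(Q,\varepsilon,\alpha+\zeta)+2\zeta .$$

Together they answer the question of the introduction.

**Corollary 5.1.** For every $Q\in\mathcal Q$ and every sequence $(\delta^{(m)})$ of procedures controlling the FDR at level $\alpha$,
$$\lim_{m\to\infty}\inf_{\nu\in\mathcal M(Q,0)}\mathrm{Pow}_\nu(\mathrm{LFB})=B(Q,\alpha)\ge\limsup_{m\to\infty}\inf_{\nu\in\mathcal M(Q,0)}\mathrm{Pow}_\nu(\delta^{(m)}).$$
If $\alpha\ne\alpha^*(Q)$, the same holds for $\mathrm{LFB}^\circ$ and $B^\circ$, against all sequences satisfying (M$_\gamma$) with $\gamma\to0$.

*Proof.* For the upper bounds, take $\varepsilon=0$ in Theorem 5.3 and use the continuity in $\beta$ from Lemma A.2. They apply to LFB and $\mathrm{LFB}^\circ$ by Theorem 5.1.

For the lower bounds, fix a lottery with $\mathcal V_{Q,0}(g_{\Lambda,Q})<\alpha$. By Lemma A.1, it is feasible in Theorem 5.2 for large $m$, and its objective converges to its value at $\varepsilon=0$. Take the supremum over such lotteries and use Lemma A.2 again. ∎

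The comparison also holds in finite samples.

**Corollary 5.2.** In the setting of Theorem 5.2, every procedure $\delta$ for $n$ hypotheses that controls the FDR at level $\alpha$ satisfies
$$\mathrm{Pow}(\mathrm{LFB})\ge\inf_{\nu\in\mathcal M(Q,3\varepsilon)}\mathrm{Pow}_\nu(\delta)-\frac2\alpha\big(5\sqrt\varepsilon+6\sqrt n\,\varepsilon+2n^{-1/6}\big).$$

*Proof.* Apply Theorem 5.3(i) at radius $3\varepsilon$. By (3.1), lowering the level from $\alpha+\zeta$ to $\alpha-5\sqrt\varepsilon$ reduces $B$ by at most $(\zeta+5\sqrt\varepsilon)/\alpha$. Conclude with Theorem 5.2. ∎

For instance, univariate normal location mixtures with means in a bounded interval have Hellinger entropy $O(\log^2(1/\varepsilon))$ (Ghosal and van der Vaart, 2001). Listing successively finer nets gives $\varepsilon_m=O(m^{-1/2}\log m)$. Up to a vanishing error, LFB then matches the local maximin power of any valid procedure tailored to $Q$ and run on $m/\log^3m$ hypotheses.

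### 5.2 Relation to the Bayes oracle

The pure envelope is the oracle power in the least favourable explanation of the data.

**Proposition 5.1.** For every $Q\in\mathcal Q$, $B^\circ(Q,\alpha)=\inf_{\nu\in\mathcal M(Q,0)}O^\circ_\nu(\alpha)$.

Call $\nu^*\in\mathcal M$ *maximal* if $\nu_0\le\nu_0^*$ for every $\nu\in\mathcal M$ with the same marginal $Q$. In that case $\mathcal V_{Q,0}(g)=\nu_0^*g$, so the envelopes equal the oracle powers of $\nu^*$. Corollary 5.1 then gives
$$\mathrm{Pow}_{\nu^*}(\mathrm{LFB})\to O_{\nu^*}(\alpha),\qquad\mathrm{Pow}_{\nu^*}(\mathrm{LFB}^\circ)\to O^\circ_{\nu^*}(\alpha), \tag{5.1}$$
the second for $\alpha\neq\alpha^*(Q)$. By Theorem 5.3 applied to $\mathcal M=\{\nu^*\}$, these limits cannot be improved by a procedure that knows $\nu^*$ and needs to be valid only under $\nu^*$.

**Proposition 5.2.** In Examples 1 and 2, every prior induces a maximal law. In Example 3, so does every prior under which the non-uniform densities satisfy $f_j(1^-)=0$. Hence (5.1) holds in all these cases.

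In these models, exact frequentist control therefore costs no asymptotic power. In Example 2, the prior may have any null proportion and any dependence between mean and variance. This complements the sparse, conjugate-prior result of Ignatiadis and Roquain (2026).

### 5.3 Comparison to other existing procedures

Some finite-sample replicability methods remain valid for arbitrary non-null $p$-values. Examples are BH on the largest $p$-value of each feature and the joint mirror procedure (Deng et al., 2023, Theorem 1). The next result shows that no such method can match the oracle.

Take $r=d\ge2$ and $\pi,t\in(0,1)$. Suppose that $X$ is uniform on $[0,t]^d$ with probability $\pi$, and uniform on $[0,1]^d$ otherwise. Put
$$\alpha_0=\frac{(1-\pi)t^d}{(1-\pi)t^d+\pi},\qquad\alpha_1=\frac{d\alpha_0}{1+(d-1)\alpha_0}.$$

**Proposition 5.3.** Let $\alpha_0<\alpha<\alpha_1$. In the model of Example 3, the power of $\mathrm{LFB}^\circ$ at this distribution tends to $\pi$, so it finds almost all signals. Now enlarge the model by dropping the monotonicity of the $f_j$. At the same distribution:

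- any procedure satisfying (M$_\gamma$) on the enlarged model has $\mathbb E[R]/m\le\gamma/(\alpha_1-\alpha)$;
- any procedure controlling the FDR on the enlarged model has $\mathbb P(R>0)\le\alpha/\alpha_1$.

For small $\alpha_0$, the ratio $\alpha_1/\alpha_0$ is close to $d$. Monotonicity is thus worth a factor $d$ in the level.

## 6. An explicit variant for replicability

In Example 3 the budget can be estimated directly, and the optimization reduces to a sort.

### 6.1 Estimating the budget

Fix $\lambda\in(0,1)$. Let $C=\prod_jC_j$ be a box in which each side is either $(\lambda,1]$ or an interval in $[0,\lambda]$. Define
$$b_j(x)=\frac{|C_j|}{1-\lambda}\mathbf 1\{x_j>\lambda\},\qquad a_j(x)=\mathbf 1\{x_j\in C_j\}-b_j(x),\qquad\psi_C=\sum_{\substack{J\subset\{1,\dots,d\}\\|J|<r}}\ \prod_{j\in J}a_j\prod_{j\notin J}b_j .$$
This is a multivariate form of the estimator of Storey (2002). Related estimators for $d=2$ appear in Dai et al. (2022).

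**Lemma 6.1.** For every $\nu\in\mathcal M$, we have $\nu_0(C)\le Q_\nu\psi_C$. If all sides of $C$ have length at most $1-\lambda$, then also $|\psi_C|\le2^d$ and $Q_\nu\psi_C^2\le6^d\,Q_\nu\psi_C$.

### 6.2 The step-up procedure

Partition $[0,1]$ into $(\lambda,1]$ and intervals of length at most $1-\lambda$. This yields $D$ product cells. Fix $\eta\in(0,1/5]$ and set $L=6^d\log(4Dm)/\eta$. For each cell $C$, let $N_C$ be the number of observations in it, and put
$$\widehat V_C=\frac{1+\eta}{1-\eta}\Big(\sum_i\psi_C(X_i)+L\Big)_++L .$$

**Definition 6.1.** The procedure $\mathrm{LFB}^{\rm su}$ gives each observation in $C$ the score $\widehat V_C/N_C$. It sorts the scores increasingly, breaking ties at random. It rejects the longest initial segment whose average score is at most $\alpha-1/m$.

**Theorem 6.1.** Consider Example 3, and let $Q$ be the average of the laws of the $X_i$.

(i) For every $m$, $\mathrm{FDR}(\mathrm{LFB}^{\rm su})\le\alpha$.

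(ii) With probability at least $1-1/m$, we have $R\ge(1-3\eta)\,mQ\varphi$ for every test $\varphi=\sum_C\varphi_C\mathbf 1_C$ such that
$$\sum_C\varphi_C\,Q\psi_C\le(\alpha-12\eta)\,Q\varphi\qquad\text{and}\qquad mQ\varphi\ge DL/\eta .$$

(iii) Suppose the data are i.i.d. under an arbitrary prior and $\alpha\ne\alpha^*(Q)$. If $\lambda\to1$, $\eta\to0$ and $DL/\eta=o(m)$, then $\liminf\mathrm{Pow}(\mathrm{LFB}^{\rm su})\ge B^\circ(Q,\alpha)$. This is the power of the Sun–Cai oracle when the non-uniform densities vanish at $1$.

Part (ii) also covers sparse signals. For fixed $\lambda$ and $\eta\le1-\lambda$, take a geometric grid of ratio $1+\eta$ from $m^{-2}$ to $\lambda$. The size condition then requires only a number of discoveries of order $(\log m)^{d+1}$.

## 7. Concluding remarks

We have determined the power compatible with exact FDR control for composite hypotheses, and shown that one procedure attains it at every distribution. The loss relative to the Bayes oracle comes only from the existence of other models with the same marginal.

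**Assumptions.** The general theorems require independence and domination. They use no smoothness, identifiability or parametric form. Optimality is in the maximin sense over $\mathcal M(Q,0)$, and becomes an ordinary power comparison at maximal laws.

**Computational aspects.** LFB establishes attainability and is not an efficient algorithm. Its margins require a very large $m$. The procedure $\mathrm{LFB}^{\rm su}$ is explicit, but its constants are conservative and its cost grows exponentially with $d$. We report no numerical experiments.

**Toward sparse signals.** The errors in Theorems 5.2 and 5.3 are additive, so they are informative when the number of discoveries is proportional to $m$. We have a relative-error bound only for replicability. Extending it to general families remains open.

## 8. Proofs of Theorems 5.1, 5.2 and 5.3

### 8.1 Proof of Theorem 5.1

If there is no candidate, nothing is rejected. Otherwise $\alpha\ge1/m$.

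Let $V_{c,k}$ be the number of true nulls counted in $R_{c,k}$. Let $\Omega_0$ be the event on which, for every candidate $c=(j,\varepsilon)$:

1. a successful check of $g\in\{g_c,\varphi_c\}$ implies $\bar\nu_0g\le\mathcal V_c(g)$;
2. $\sum_k\rho_kV_{c,k}/(mq_k)\le\bar\nu_0g_c+\sqrt\varepsilon$;
3. $\sum_k\rho_kV_{c,k}/m\le\bar\nu_0\varphi_c+\varepsilon$.

The left sides in 2 and 3 are averages of $m$ independent variables, with values in $[0,\varepsilon^{-1/2}]$ and $[0,1]$ respectively. By Hoeffding's inequality, each bound fails with probability at most $e^{-2m\varepsilon^2}$. We also have $e^{-m\varepsilon^2/4}\le(3mj)^{-2}$. With Lemma 4.1(i), this gives
$$\mathbb P(\Omega_0^c)\le m\sum_{j\ge1}\frac4{(3mj)^2}\le\frac1m .$$

Since $V_{c,k}\le R_{c,k}$,
$$\frac{V_{c,k}}{R_{c,k}\vee1}\le\frac{V_{c,k}}{mq_k}+\Big|1-\frac{R_{c,k}}{mq_k}\Big| .$$
On $\Omega_0$, every admissible candidate therefore satisfies
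$$\sum_k\rho_k\frac{V_{c,k}}{R_{c,k}\vee1}\le(\alpha-4\sqrt\varepsilon)+\sqrt\varepsilon+2\sqrt\varepsilon\le\alpha-\frac1m .$$
For the selected candidate, the left side is the conditional expectation of the FDP given $(X_i,H_i,U_i)_i$. For a pure lottery, it is the FDP itself. Adding $\mathbb P(\Omega_0^c)$ proves all three claims. ∎

### 8.2 Proof of Theorem 5.2

Fix a candidate $c=(j,\varepsilon)$ with $\varepsilon=\varepsilon_m(Q)$ and $h(Q,Q_j)\le\varepsilon$.

**Part 1: this candidate is admissible with high probability.** We have $\mathbb E|R_{c,k}/m-q_k|\le\varepsilon+1/(2\sqrt m)$. Since $q_k\ge\sqrt\varepsilon$ and $m\varepsilon^2\ge1$, it follows that $\mathbb EW_c\le\frac32\sqrt\varepsilon$.

Changing one pair $(X_i,U_i)$ changes $W_c$ by at most $1/(m\sqrt\varepsilon)$. The bounded differences inequality gives $\mathbb P(W_c>2\sqrt\varepsilon)\le e^{-m\varepsilon^2/2}$. With Lemma 4.1(ii), the candidate is inadmissible with probability at most $3e^{-m\varepsilon^2/4}\le1/m$.

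Suppose that $\Omega_0$ holds and $c$ is admissible, and let $\hat c$ be the selected candidate. By items 1 and 3 in the definition of $\Omega_0$, the conditional expectation of $(R-V)/m$ is at least $S_{\hat c}\ge S_c$. Moreover, $W_c\le2\sqrt\varepsilon$ implies
$$S_c\ge Q_j\varphi_c-\mathcal V_c(\varphi_c)-2\sqrt\varepsilon-\varepsilon .$$
Using $2/m\le2\varepsilon$ for the exceptional events, we obtain
$$\mathrm{Pow}\ge Q_j\varphi_c-\mathcal V_c(\varphi_c)-2\sqrt\varepsilon-3\varepsilon . \tag{8.1}$$

**Part 2: its lottery is nearly optimal.** Let $\Lambda$ be feasible for $B(Q,3\varepsilon,\alpha-5\sqrt\varepsilon)$. Delete its tests with $Q\varphi_k<2\sqrt\varepsilon$, and call the result $\Lambda'$. The remaining tests satisfy
$$Q_j\varphi_k\ge Q\varphi_k-\varepsilon\ge(1-\sqrt\varepsilon/2)\,Q\varphi_k\ge\sqrt\varepsilon .$$
Since $\mathcal M(Q_j,2\varepsilon)\subset\mathcal M(Q,3\varepsilon)$,
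$$\mathcal V_c(g_{\Lambda',Q_j})\le\frac{\alpha-5\sqrt\varepsilon}{1-\sqrt\varepsilon/2}\le\alpha-4\sqrt\varepsilon .$$
So $\Lambda'$ satisfies (4.1), and it is pure if $\Lambda$ is. Its objective satisfies
$$Q_j\varphi_{\Lambda'}-\mathcal V_c(\varphi_{\Lambda'})\ge Q\varphi_\Lambda-\mathcal V_{Q,3\varepsilon}(\varphi_\Lambda)-2\sqrt\varepsilon-\varepsilon .$$
The lottery $\Lambda_c$ is optimal to within $\varepsilon$. Hence (8.1) is at least $B(Q,3\varepsilon,\alpha-5\sqrt\varepsilon)-4\sqrt\varepsilon-5\varepsilon$. Finally $5\varepsilon\le\sqrt\varepsilon$. The same argument applies to $B^\circ$. ∎

### 8.3 Proof of Theorem 5.3

In this proof, $\mathbb P$ and $\mathbb E$ without subscript refer to $X_1,\dots,X_n$ i.i.d. with law $Q$.

For $\nu\in\mathcal M(Q,\varepsilon)$, let $\ell$ be a version of $d\nu_0/dQ_\nu$ with values in $[0,1]$. Under $\nu$, conditioning on the observations replaces $1-H_i$ by $\ell(X_i)$. Changing the law of the observations from $Q_\nu^{\otimes n}$ to $Q^{\otimes n}$ then gives
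$$\mathbb E\Big[\frac{\sum_i\delta_i\ell(X_i)}{R\vee1}\Big]\le\mathrm{FDR}_\nu+\sqrt n\,\varepsilon,\qquad\mathrm{Pow}_\nu\le\mathbb E\Big[\frac1n\sum_i\delta_i(1-\ell(X_i))\Big]+\sqrt n\,\varepsilon . \tag{8.2}$$

**Part 1: a lottery that imitates $\delta$.** Put $\xi=n^{-1/6}$, $t_k=\xi+k\xi^2$ and $E_k=\{t_k<R/n\le t_{k+1}\}$ for $k\ge0$. Keep the indices with $\rho_k:=\mathbb P(E_k)>0$. There are at most $\xi^{-2}$ of them. Define
$$u_k(x)=\frac1n\sum_i\mathbb E[\delta_i\mathbf 1_{E_k}\mid X_i=x],\qquad\bar u_k(x)=\frac1n\sum_i\mathbb P(E_k\mid X_i=x).$$

The variables $\mathbb P(E_k\mid X_i)-\rho_k$ are the projections of $\mathbf 1_{E_k}-\rho_k$ on mutually orthogonal subspaces. Bessel's and Jensen's inequalities give $Q[(\bar u_k-\rho_k)^2]\le\rho_k/n$. As $u_k\le\bar u_k$ and $Q\bar u_k=\rho_k$, it follows that
$$Q[(u_k-\rho_k)_+]\le\tfrac12\sqrt{\rho_k/n}.$$

Let $q_k=Qu_k/\rho_k=\mathbb E[R/n\mid E_k]$, which lies in $(t_k,t_{k+1}]$ and is at most $1$. Choose a test $\varphi_k\ge(u_k/\rho_k)\wedge1$ with $Q\varphi_k=q_k$. Then
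$$\sum_kQ|\rho_k\varphi_k-u_k|\le2\sum_kQ[(u_k-\rho_k)_+]\le\sum_k\sqrt{\rho_k/n}\le\xi^2 . \tag{8.3}$$
The lottery $\Lambda=(\rho_k,\varphi_k)_k$ does not depend on $\nu$.

**Part 2: proof of (i).** Write $g=g_{\Lambda,Q}$. We have $Q(\ell\varphi_k)\le q_k$ and $1-q_k/t_{k+1}\le\xi$. Using these, then (8.3), then the definition of $E_k$,
$$Q(\ell g)\le\sum_k\frac{\rho_kQ(\ell\varphi_k)}{t_{k+1}}+\xi\le\sum_k\frac{Q(\ell u_k)}{t_{k+1}}+2\xi\le\mathbb E\Big[\frac{\sum_i\delta_i\ell(X_i)}{R\vee1}\Big]+2\xi .$$
Since $0\le\ell g\le1/\xi\le\sqrt n$, we have $\nu_0g\le Q(\ell g)+\sqrt n\,\varepsilon$. By (8.2), $\nu_0g\le\alpha+\zeta$. This holds for every $\nu\in\mathcal M(Q,\varepsilon)$, so $\Lambda$ is feasible at level $\alpha+\zeta$.

Outside the events $E_k$, we have $R/n\le\xi$. Hence (8.2) and (8.3) give
$$\mathrm{Pow}_\nu\le\xi+\xi^2+Q[(1-\ell)\varphi_\Lambda]+\sqrt n\,\varepsilon\le Q\varphi_\Lambda-\nu_0\varphi_\Lambda+\zeta .$$
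Take the infimum over $\nu$.

**Part 3: proof of (ii).** We may assume $\zeta\le1$. Let $\varphi(x)=n^{-1}\sum_i\mathbb E[\delta_i\mid X_i=x]$. The variable $n^{-1}\sum_i\delta_i(\ell(X_i)-\alpha)$ lies in $[-\alpha,1-\alpha]$. The same change of law therefore gives, for every $\nu\in\mathcal M(Q,\varepsilon)$,
$$\nu_0\varphi\le\alpha Q\varphi+\zeta^2,\qquad\mathrm{Pow}_\nu\le Q\varphi-\nu_0\varphi+\zeta^2 .$$
If $Q\varphi\le\zeta$, the power is at most $2\zeta$. Otherwise $\varphi$ is feasible at level $\alpha+\zeta$, and we take the infimum over $\nu$. ∎

## Appendix A. Lemmas on budgets

We use the following minimax theorem (Fan, 1953). Let $A$ be compact and convex, and let $Y$ be convex. If $F(x,y)$ is convex and lower semicontinuous in $x\in A$, and concave in $y\in Y$, then $\min_x\sup_yF=\sup_y\min_xF$.

**Proof of Lemma 4.1.** Let $\mathcal C=\{Q_\nu:\nu\in\mathcal M,\ \nu_0g>\mathcal V_{Q',2\varepsilon}(g)\}$. If $\mathcal C$ is empty, take $T=1$. Otherwise let $\mathcal B$ be the set of densities within distance $\varepsilon$ of $Q'$. Both sets are convex. Every element of $\mathcal C$ is at distance more than $2\varepsilon$ from $Q'$, hence more than $\varepsilon$ from $\mathcal B$.

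For real numbers $p,p'\ge0$,
$$\min_{1/2\le t\le2}(pt+p'/t)\le p+p'-\tfrac12(\sqrt p-\sqrt{p'})^2 .$$
To see this, take $t=\sqrt{p'/p}$ if it lies in $[1/2,2]$, and the nearest endpoint otherwise.

The set of functions $1/2\le T\le2$ is weak-* compact in $L^\infty(\mu)$. The map $T\mapsto PT+P'(1/T)$ is convex and lower semicontinuous on it, because $P'(1/T)=\sup_sP'(2s-s^2T)$, where $s$ ranges over the same set. The minimax theorem gives a $T$ with
$$\sup_{P\in\mathcal C}PT+\sup_{P'\in\mathcal B}P'(1/T)\le2-\varepsilon^2/2 .$$
Multiplying $T$ by a constant makes both suprema equal to their geometric mean, which is at most $1-\varepsilon^2/4$.

By independence and the arithmetic–geometric mean inequality, $\mathbb E\prod_iT(X_i)\le(Q_{\bar\nu}T)^m$. The same holds for $1/T$. Markov's inequality gives (i) and (ii). ∎

**Lemma A.1.** For bounded $g\ge0$, $\mathcal V_{Q,\varepsilon}(g)\to\mathcal V_{Q,0}(g)$ as $\varepsilon\downarrow0$.

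*Proof.* The budget is monotone in $\varepsilon$, so it has a limit. Choose $\nu^k\in\mathcal M(Q,1/k)$ such that $\nu_0^kg$ tends to this limit. Write $\nu_0^k\wedge Q=\ell_kQ$, with $0\le\ell_k\le1$. Then $\|\nu_0^k-\ell_kQ\|_1\le\|Q_{\nu^k}-Q\|_1\to0$.

Along a subsequence, $\ell_k$ converges weakly in $L^2(Q)$ to some $\ell$. So $\nu^k$ converges weakly in $L^1(\mu)^2$ to $(\ell Q,(1-\ell)Q)$. A closed convex set is weakly closed, so this law belongs to $\mathcal M(Q,0)$. Thus $\lim\nu_0^kg=Q(\ell g)\le\mathcal V_{Q,0}(g)$. The reverse inequality is immediate. ∎

Put $s(\beta)=\sup\{Q\varphi:\mathcal V_{Q,0}(\varphi)\le\beta Q\varphi\}$.

**Lemma A.2.** The function $B(Q,\cdot)$ is continuous on $(0,\infty)$. The functions $B^\circ(Q,\cdot)$ and $s$ are continuous at every $\alpha\ne\alpha^*(Q)$.

*Proof.* The first claim follows from monotonicity and (3.1). Below $\alpha^*(Q)$, both $B^\circ$ and $s$ vanish.

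If $\alpha>\alpha^*(Q)$, choose $\kappa>0$ and a test $\varphi'$ with $Q\varphi'>0$ and $\mathcal V_{Q,0}(\varphi')\le(\alpha-2\kappa)Q\varphi'$. For small $t>0$, put $w=2t/(\kappa Q\varphi')$. If $\varphi$ is feasible at level $\alpha+t$, sublinearity of $\mathcal V_{Q,0}$ shows that $(1-w)\varphi+w\varphi'$ is feasible at level $\alpha-t$. Both objectives are concave and nonnegative, so they shrink by a factor at most $1-w$. Let $t\to0$. ∎

## Appendix B. Proofs for Sections 5.2 and 5.3

**Proof of Proposition 5.1.** A test feasible for $B^\circ(Q,\alpha)$ is feasible for each $\nu\in\mathcal M(Q,0)$. Hence $B^\circ(Q,\alpha)\le\inf_\nu O_\nu^\circ(\alpha)$. Also $B^\circ(Q,\alpha)\ge(1-\alpha)s(\alpha)$.

If $s(\alpha)=1$, then $\mathcal V_{Q,0}(1)\le\alpha$, so the test $1$ is feasible. It gives $B^\circ(Q,\alpha)\ge\inf_\nu\nu_1(\mathcal X)\ge\inf_\nu O^\circ_\nu(\alpha)$.

Otherwise, take $s'\in(s(\alpha),1]$. The tests with $Q\varphi=s'$ form a weakly compact convex subset of $L^2(Q)$. On this set, the lower semicontinuous function $\mathcal V_{Q,0}$ has a minimum larger than $\alpha s'$. By the minimax theorem, some $\nu\in\mathcal M(Q,0)$ has $\nu_0\varphi>\alpha s'$ on the whole set.

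By rescaling, no test with $Q\varphi\ge s'$ is feasible for this $\nu$. Lemma 3.1 gives $O_\nu^\circ(\alpha)\le(1-\alpha)s'$. Let $s'\downarrow s(\alpha)$. ∎

**Proof of Proposition 5.2.** Example 3 is treated in Lemma C.1. In Examples 1 and 2, let $G$ be the prior, $\nu^*$ the induced law and $Q$ its marginal. Any $\nu\in\mathcal M(Q,0)$ is an $L^1$ limit of laws induced by finitely supported priors $G^k$.

The sequence $(G^k)$ is tight. In Example 1, this is because $X$ is $\theta$ plus noise with a fixed law. In Example 2, write $X=(\bar X,S^2)$. Then $\log S^2$ is $\log\sigma^2$ plus noise with a fixed law, which gives tightness of $\log\sigma$. Tightness of $\theta$ follows from that of $\bar X$.

Every weak limit point of $(G^k)$ has marginal $Q$, and $Q$ determines the prior. In Example 1 this is Fourier inversion. In Example 2,
$$\mathbb E\big[e^{it\bar X}(S^2)^{iu}\big]=c(u)\int e^{it\theta-t^2\sigma^2/(2K)}(\sigma^2)^{iu}\,dG .$$
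Here $c(u)=\mathbb E[(\chi^2_{K-1}/(K-1))^{iu}]$ never vanishes, because the Gamma function has no zeros. Inversion in $u$ determines $\int_{\{\sigma\in A\}}e^{it\theta}\,dG$ for all compact $A\subset(0,\infty)$. Inversion in $t$ then determines $G$.

Thus $G^k\to G$ weakly. Along a subsequence, the restrictions of $G^k$ to the null set converge to a measure $G_0\le G$. Since the null set is closed, it carries $G_0$. Finally $\nu_0$ is the mixture with respect to $G_0$, so $\nu_0\le\nu_0^*$. ∎

**Proof of Proposition 5.3.** Let $S=[0,t]^d$. The data have density $Q=(1-\pi)+\pi t^{-d}\mathbf 1_S$. The test $\mathbf 1_S$ has marginal FDR $\alpha_0<\alpha$ and power $\pi$. Proposition 5.2 gives the first claim.

In the enlarged model, consider
$$\nu_0'=(1-\pi)\Big[\alpha_1+(1-\alpha_1)\sum_{k=1}^d\prod_{j\ne k}\mathbf 1\{x_j\le t\}\Big],\qquad\nu_1'=Q-\nu'_0 .$$
On $S$, the ratio $\nu_0'/Q$ equals $\alpha_0\{\alpha_1+d(1-\alpha_1)\}=\alpha_1$. Outside $S$, at most one product is nonzero, so the ratio is $\alpha_1$ or $1$.

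Each term of $\nu_0'$ has a uniform coordinate, so it is a multiple of a null density. The function $\nu_1'$ is nonnegative and constant on the boxes with sides $[0,t]$ or $(t,1]$. It is therefore a combination of non-null product densities with nonnegative coefficients.

So $\nu'$ belongs to the enlarged model, has marginal $Q$, and has posterior null probability at least $\alpha_1$ everywhere. Under $\nu'$, every procedure satisfies $\mathbb EV\ge\alpha_1\mathbb ER$ and $\mathrm{FDR}\ge\alpha_1\mathbb P(R>0)$. The law of $R$ depends only on $Q$, and both bounds follow. ∎

## Appendix C. Proofs for Section 6

**Proof of Lemma 6.1.** The integral inequalities are linear and continuous in $\nu$. It suffices to prove them for a single product density $P=\prod_jf_j$.

Put $\theta_j^\lambda=(1-\lambda)^{-1}\int_\lambda^1f_j$. Then $Pb_j=\theta_j^\lambda|C_j|$ and $Pa_j=\int_{C_j}(f_j-\theta_j^\lambda)$. By monotonicity, $Pa_j\ge0$. Moreover $Pa_j=0$ if $f_j=1$. By independence,
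$$P\psi_C=\sum_{|J|<r}\ \prod_{j\in J}Pa_j\prod_{j\notin J}Pb_j\ge0 . \tag{C.1}$$
If $P$ is null, the corresponding terms with $|J|\ge r$ vanish. The sum then equals $\prod_j(Pa_j+Pb_j)=P(C)$. This proves the first claim.

For short sides, $|a_j|+b_j\le2$, so $|\psi_C|\le2^d$. Also $|a_j|\le a_j+2b_j$. Substitute this in the definition of $\psi_C$, take expectations and expand. Each term of (C.1) appears with a coefficient at most $3^d$. Hence $P|\psi_C|\le3^dP\psi_C$, and the second moment bound follows. ∎

For a prior in Example 3, put $\theta_j=f_j(1^-)$ and define
$$\nu_0^*(x)=\mathbb E_{\rm prior}\sum_{|J|<r}\ \prod_{j\in J}\big(f_j(x_j)-\theta_j\big)\prod_{j\notin J}\theta_j,\qquad\nu_1^*=Q-\nu_0^* .$$
Define $\nu_0^\lambda$ by the same formula, with $\theta_j^\lambda$ in place of $\theta_j$ and $(f_j-\theta_j^\lambda)\mathbf 1_{[0,\lambda]}$ in place of $f_j-\theta_j$.

**Lemma C.1.** We have $Q\psi_C=\nu_0^\lambda(C)$, and $\nu_0^\lambda\to\nu_0^*$ in $L^1$ as $\lambda\to1$. The law $\nu^*$ is maximal. It is the law induced by the prior when the non-uniform densities vanish at $1$.

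*Proof.* The identity is (C.1). The convergence follows from $\theta_j^\lambda\to\theta_j$ and dominated convergence.

Expand $\prod_j\{(f_j-\theta_j)+\theta_j\}$. Each term is a nonnegative multiple of a density in $\mathcal P_0$ if $|J|<r$, and in $\mathcal P_1$ otherwise. So $\nu^*\in\mathcal M(Q,0)$. If the non-uniform densities vanish at $1$, the only nonzero term is the one where $J$ is the set of non-uniform coordinates. This gives the last claim.

Finally, let $\nu\in\mathcal M(Q,0)$ and let $C$ be a closed box in $[0,1)^d$. By Lemma 6.1, $\nu_0(C)\le\nu_0^\lambda(C)$ for $\lambda$ close to $1$. Letting $\lambda\to1$ gives $\nu_0(C)\le\nu_0^*(C)$. Hence $\nu_0\le\nu_0^*$ almost everywhere. ∎

**Proof of Theorem 6.1.** All scores are positive, so we may assume $\alpha>1/m$. Let $v_C=mQ\psi_C$, and let $V_C$ be the number of true nulls in $C$. By Lemma 6.1, $\mathbb EV_C\le v_C$.

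Consider a sum of independent variables bounded in absolute value by $2^d$, whose second moments add up to at most $6^dv$. By Bernstein's inequality, each one-sided deviation exceeds
$$\sqrt{2\cdot6^dv\,t}+\tfrac43\,2^dt\le\eta v+6^dt/\eta$$
with probability at most $e^{-t}$. Take $t=\log(4Dm)$. With probability at least $1-1/m$, all cells satisfy
$$\Big|\sum_i\psi_C(X_i)-v_C\Big|\le\eta v_C+L,\qquad V_C\le(1+\eta)v_C+L,\qquad N_C\ge(1-\eta)mQ(C)-L .$$
On this event, since $\eta\le1/5$,
$$V_C\le\widehat V_C\le(1+4\eta)v_C+4L . \tag{C.2}$$

*(i)* The scores determine $R$, and observations in the same cell are equally likely to be rejected. On the event above, (C.2) shows that the conditional expectation of $V$ given $(X_i,H_i)_i$ is at most the sum of the $R$ smallest scores. This sum is at most $(\alpha-1/m)R$. Adding the probability of the complement gives $\mathrm{FDR}\le\alpha$. The same bound gives
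$$\mathbb E[R-V]\ge(1-\alpha)\mathbb ER-1 . \tag{C.3}$$

*(ii)* Let $M=mQ\varphi$. The size condition gives $DL\le\eta M$, and therefore $1/m\le\eta$. Select $k_C=\lfloor\varphi_CN_C\rfloor$ observations from each cell. Their total number $k$ satisfies
$$k\ge(1-\eta)M-2DL\ge(1-3\eta)M .$$
By (C.2), their total score is at most
$$(1+4\eta)(\alpha-12\eta)M+4DL\le(\alpha-4\eta)M\le(\alpha-1/m)k .$$
The $k$ smallest scores also satisfy this bound, so $R\ge k$.

*(iii)* The claim is trivial if $\alpha<\alpha^*(Q)$, so assume $\alpha>\alpha^*(Q)$. Let $\varphi$ be a continuous test with $\nu_0^*\varphi<\alpha Q\varphi$. The mesh of the grid tends to zero, so the cell averages of $\varphi$ converge to it uniformly. By Lemma C.1, they satisfy the conditions of (ii) for large $m$. Thus $\liminf\mathbb ER/m\ge Q\varphi$.

Continuous tests are dense in $L^1(Q)$ among all tests. With Lemma A.2, this gives $\liminf\mathbb ER/m\ge s(\alpha)$.

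If $\nu_0^*(\mathcal X)>\alpha$, then (C.3) and Lemma 3.1 give $\liminf\mathrm{Pow}\ge(1-\alpha)s(\alpha)=B^\circ(Q,\alpha)$. Otherwise $s(\alpha)=1$, so $\mathbb ER/m\to1$. The power then tends to the true proportion of non-nulls, which is at least $\nu_1^*(\mathcal X)=B^\circ(Q,\alpha)$. The last sentence of (iii) follows from Lemma C.1. ∎
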